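\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PS}{{\mathcal P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\lin}{\mathrm{lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A closed formula for polynomials representing polyhedra]
{A closed formula for polynomial inequalities representing polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bosse, Gr\"otschel and Henk that
an $n$-dimensional polytope is the solution set of $2n-1$ explicitly
constructible polynomial inequalities. The polynomials come from one
closed formula, and its verification needs only linear algebra and the
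pigeonhole principle. The formula uses just $n$ polynomials and covers
cones and arbitrary polyhedra as well. Hence it also proves the optimal
bound of Averkov and Br\"ocker, with explicit degrees.
\end{abstract}

\maketitle

\section{Introduction}

However many inequalities are used to define a basic closed
semi-algebraic set
\begin{equation*}
 \PS(\pp_1,\dots,\pp_l):=\{x\in\R^n : \pp_1(x)\geq 0,\dots,\pp_l(x)\geq 0\},
 \qquad \pp_i\in\R[x],
\end{equation*}
a theorem of Br\"ocker and Scheiderer \cite{Broecker,Scheiderer}
guarantees that $n(n+1)/2$ suitably chosen ones define the same set.
Its proof does not produce them, and this has led to a search for
constructions in the case of polyhedra.

Polygons were represented by two inequalities by Bernig \cite{Bernig}.
Gr\"otschel and Henk \cite{GH} treated simple $n$-polytopes with at most
$n^n$ inequalities, and they showed that no $n$-polytope can be
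represented by fewer than $n$. The first construction for all polytopes
is due to Bosse, Gr\"otschel and Henk \cite{BGH}. It gives $2n-1$
polynomials for polytopes, $2n-2$ for pointed cones ($n\geq 2$) and $2n$
for polyhedra. It approximates the cone of every face from two sides by
round cones, compares the approximations at two faces with the one at
their intersection, and fixes the tolerances recursively. The bound $n$,
conjectured in \cite{BGH}, was obtained by Averkov and Henk for simple
polytopes \cite{AHsimple} and in dimension three \cite{AHthree}, and by
Averkov and Br\"ocker \cite{AB} for all polyhedra. The proof in \cite{AB}
is an induction over vertex figures which relies on separation theorems
for semi-algebraic sets, Stone--Weierstrass approximation and the
H\"ormander--{\L}ojasiewicz inequality. It gives no bound on the degrees.

Here we write the polynomials down at once and check them directly,
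without approximating sets and without induction. Throughout, a
polyhedron is given by a finite system of linear inequalities, and a cone
is called pointed if it contains no line.

\begin{theorem}\label{thm:cones}
For every $n$-dimensional pointed polyhedral cone $C\subset\R^n$, the $n$
polynomials of Definition \ref{def:polynomials} satisfy
$C=\PS(\pp_0,\dots,\pp_{n-1})$.
\end{theorem}

The polynomial $\pp_0$ is linear and the others are even. Because of
this, passing to polytopes costs no further inequality.

\begin{theorem}\label{thm:polytopes}
Let $P\subset\R^n$ be an $n$-dimensional polytope or, more generally, an
$n$-dimensional polyhedron containing no line. Then one can explicitly
construct $n$ polynomials such that $P=\PS(\pp_1,\dots,\pp_n)$.
\end{theorem}

\begin{corollary}\label{cor:polyhedra}
For every $n$-dimensional polyhedron $P\subset\R^n$ one can explicitly
construct $r\leq n$ polynomials such that $P=\PS(\pp_1,\dots,\pp_r)$.
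\end{corollary}

These statements contain the three bounds of \cite{BGH}. The number $n$
is that of \cite{AB}; our contribution is the formula, its proof and the
resulting degree bound (Remark \ref{rem:degrees}). Several ideas come
from the earlier papers. Grouping the faces by dimension, and attaching
to a face the sum of its active constraints, goes back to \cite{GH,BGH},
where high powers are also used to detect a violated constraint. Sums in
which the relevant local term dominates occur in \cite{AHthree,AB}, and
so does the use of even polynomials for unbounded polyhedra. Our case
distinction has a forerunner in \cite{AHsimple}, where one polynomial
removes an opposite cone that the others leave at a vertex. No result of
these papers is used in the proofs.

In Section 2 we attach to each point outside a cone a face, near which
the point lies, and we estimate its position relative to the faces of the
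next dimension. Section 3 contains the formula and the proofs of the
statements above: if the attached face has dimension $k$, then $\pp_k$ or
$\pp_{k+1}$ is negative at the point. Section 4 comments on the size of
the polynomials.

\section{Locating points outside a cone}

Let
\begin{equation*}
 C=\{x\in\R^n : \ell_i(x)\geq 0,\ 1\leq i\leq m\}
\end{equation*}
be an $n$-dimensional pointed cone, where the $\ell_i$ are non-zero linear
forms. Redundant inequalities are allowed. We write $\FF_k$ for the set
of $k$-dimensional faces, $0\leq k\leq n$, and call the faces other than
$C$ proper. For a face $F$ let $I_F$ be the set of all $i$ such that
$\ell_i$ vanishes on $F$, and put
\begin{equation*}
 s_F:=\sum_{i\in I_F}\ell_i,\qquad q_F:=\sum_{i\in I_F}\ell_i^2 .
\end{equation*}
We need only the following textbook facts (see, e.g., \cite{Ziegler}).
The linear hull $\lin(F)$ is the common zero set of the $\ell_i$,
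$i\in I_F$. We have $F\subset G$ if and only if $I_G\subset I_F$, and
$I_F=\emptyset$ if and only if $F=C$. For $y\in C$, the set
$\{i:\ell_i(y)=0\}$ equals $I_F$ for some face $F$. Finally, the origin is
a face, and each proper $k$-face lies in a $(k+1)$-face.

Since $C$ is pointed, the $\ell_i$ span the space of linear forms. There
are finitely many ways to choose a basis $(\ell_i)_{i\in B}$ of this space
and an index $j$, and each gives an expansion
$\ell_j=\sum_{i\in B}\lambda_i\ell_i$. Let $\kappa\geq 1$ be the largest
value of $\sum_{i\in B}|\lambda_i|$ that occurs. This is the only metric
constant in the construction. It enters through an elementary case of
Hoffman's error bound \cite{Hoffman}.

\begin{lemma}\label{lem:rounding}
Let $I\subset\{1,\dots,m\}$, $x\in\R^n$ and $t\geq 0$ be such that
$|\ell_i(x)|\leq t$ for all $i\in I$. Then there is a $y\in\R^n$ with
$\ell_i(y)=0$ for $i\in I$ and $|\ell_j(x)-\ell_j(y)|\leq\kappa t$ for
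$1\leq j\leq m$.
\end{lemma}

\begin{proof}
Choose a basis $(\ell_i)_{i\in B}$ such that the forms indexed by
$B\cap I$ span all those indexed by $I$. Define $y$ by $\ell_i(y)=0$ for
$i\in B\cap I$ and $\ell_i(y)=\ell_i(x)$ for $i\in B\setminus I$. Then
$|\ell_i(x-y)|\leq t$ for all $i\in B$, and we expand $\ell_j$ in this
basis.
\end{proof}

A point outside $C$ has a positive multiple at which the smallest of the
$\ell_i$ equals $-1$. The next lemma attaches a face to such a point.

\begin{lemma}\label{lem:gap}
Let $K>\kappa$ and let $x\in\R^n$ satisfy $\min_i\ell_i(x)=-1$. Then there
is a proper face $F$ such that
\begin{equation*}
 |\ell_i(x)|\leq K^{m-1}\quad\text{for } i\in I_F,\qquad
 \ell_i(x)>K\quad\text{for } i\notin I_F .
\end{equation*}
\end{lemma}

\begin{proof}
At most $m-1$ of the numbers $\ell_i(x)$ are positive, so one of the $m$
intervals $(K^e,K^{e+1}]$, $0\leq e\leq m-1$, contains none of them. For
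this $e$, the set $I=\{i:|\ell_i(x)|\leq K^e\}$ is non-empty, and
$\ell_j(x)>K^{e+1}$ for $j\notin I$. Lemma \ref{lem:rounding} gives a point
$y$ with $\ell_i(y)=0$ for $i\in I$ and $\ell_j(y)>K^{e+1}-\kappa K^e>0$
for $j\notin I$. Hence $y\in C$, and $I=I_F$ for a proper face $F$.
\end{proof}

If two active constraints of a face take opposite signs at a point, then
this point stays away from the linear hull of each face that covers it.

\begin{lemma}\label{lem:signs}
Let $F\subset G$ be faces with $\dim G=\dim F+1$. If $\ell_i(x)\leq-\delta$
and $\ell_j(x)\geq\delta$ for some $i,j\in I_F$ and $\delta>0$, then
$\sqrt{q_G(x)}\geq\delta/\kappa$. In particular, $G\neq C$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:rounding} with $I=I_G$ and $t=\sqrt{q_G(x)}$ to get
$y\in\lin(G)$. The forms $\ell_i,\ell_j$ vanish on the hyperplane $\lin(F)$
of $\lin(G)$ and are non-negative on $G$, so on $\lin(G)$ they are
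non-negative multiples of one linear form. Thus $\ell_i(y)\geq 0$ or
$\ell_j(y)\leq 0$, and either way $\kappa t\geq\delta$. The last assertion
holds because $q_C=0$.
\end{proof}

\section{Summing over faces}

Let $f$ be the number of proper faces of $C$. We fix integers
\begin{equation}\label{eq:constants}
 K\geq 2m^3f\kappa\qquad\text{and}\qquad N:=K^{4m}.
\end{equation}

\begin{definition}\label{def:polynomials}
Put $\FF_{-1}:=\emptyset$, $U_{-1}:=1$, $W_{-1}:=0$. For $0\leq k\leq n-1$
let
\begin{equation*}
 U_k:=\sum_{F\in\FF_k}\frac{s_F}{q_F},\qquad
 W_k:=\sum_{F\in\FF_k}\frac{1}{q_F}\sum_{i,j\in I_F}
      \Bigl(1-\frac{\ell_i\ell_j}{q_F}\Bigr)^{N},
\end{equation*}
and
\begin{equation*}
 \pp_k:=\bigl(m^2\,U_{k-1}U_k-W_{k-1}\bigr)
        \prod_{F\in\FF_{k-1}}q_F^{\,N+1}\prod_{F\in\FF_k}q_F .
\end{equation*}
\end{definition}

The two products clear all denominators, so $\pp_k$ is a polynomial. We
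have $\pp_0=m^2(\ell_1+\dots+\ell_m)$, and for $k\geq 1$ the polynomial
$\pp_k$ is homogeneous of even degree. At a point where the $q_F$ with
$F\in\FF_{k-1}\cup\FF_k$ are non-zero, $\pp_k$ has the sign of
$m^2U_{k-1}U_k-W_{k-1}$. Since $\ell_i\ell_j\leq q_F$ for $i,j\in I_F$,
every term of $W_k$ is non-negative wherever it is defined.

The two sums have different tasks. At a point attached to a $k$-face $F$,
the sum $U_k$ is negative if no active constraint of $F$ is noticeably
positive. Otherwise the active constraints have mixed signs, and $W_k$ is
very large.

\begin{proof}[Proof of Theorem \ref{thm:cones}]
We start with the inclusion $C\subset\PS(\pp_0,\dots,\pp_{n-1})$. By
continuity it suffices to consider an interior point of $C$. There all
$\ell_i$ are positive, so $\pp_0>0$, and $s_F\geq\sqrt{q_F}>0$ for every
proper face $F$. Let $1\leq k\leq n-1$. Each $F\in\FF_{k-1}$ lies in some
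$G\in\FF_k$, whence $U_k\geq s_G/q_G\geq 1/\sqrt{q_G}\geq 1/\sqrt{q_F}$.
Moreover, each $N$-th power in $W_{k-1}$ is at most $1$. Therefore
\begin{equation*}
 m^2U_{k-1}U_k\geq m^2\sum_{F\in\FF_{k-1}}\frac{U_k}{\sqrt{q_F}}
 \geq\sum_{F\in\FF_{k-1}}\frac{m^2}{q_F}\geq W_{k-1},
\end{equation*}
that is, $\pp_k\geq 0$.

Now let $x\notin C$. We have to find a polynomial that is negative at $x$.
By homogeneity we may assume $\min_i\ell_i(x)=-1$, say $\ell_1(x)=-1$. From
here on all functions are evaluated at $x$. Let $F$ be the face given by
Lemma \ref{lem:gap} and let $k=\dim F$. Then $1\in I_F$ and
\begin{equation}\label{eq:near}
 1\leq q_F\leq mK^{2m-2}.
\end{equation}
If a face $G$ does not contain $F$, then $I_G$ has an element $i\notin I_F$.
For it $\ell_i>K$, while all other forms are at least $-1$. Hence
\begin{equation}\label{eq:far}
 s_G>K-m>0\quad\text{and}\quad\sqrt{q_G}>K\qquad\text{whenever } F\not\subset G.
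\end{equation}
This applies, in particular, to all faces $G\neq F$ of dimension at most
$k$. We shall also use the trivial bound $|s_G|/q_G\leq m/\sqrt{q_G}$, valid
whenever $q_G\neq 0$.

\smallskip
\emph{Case 1: $\ell_j\leq 1/(2m)$ for all $j\in I_F$.}
Then $s_F\leq-1/2$ and $q_F\leq m$. By \eqref{eq:far} and
\eqref{eq:constants},
\begin{equation*}
 U_k<-\frac{1}{2m}+\frac{fm}{K}\leq 0 .
\end{equation*}
On the other hand, $W_{k-1}\geq 0$, and $U_{k-1}>0$ by \eqref{eq:far} (or by
definition, if $k=0$). No denominator vanishes, and so $\pp_k(x)<0$.

\smallskip
\emph{Case 2: $\ell_j>1/(2m)$ for some $j\in I_F$.}
By Lemma \ref{lem:signs}, every $(k+1)$-face $G$ containing $F$ is proper
and satisfies $\sqrt{q_G}\geq 1/(2m\kappa)$. As there is such a face, we
have $k+1\leq n-1$. By \eqref{eq:near} and \eqref{eq:far} the same lower
bound holds for all remaining faces of dimension $k$ or $k+1$. So no
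denominator vanishes, and both $m|U_k|$ and $m|U_{k+1}|$ are at most
$2m^3f\kappa\leq K$. In $W_k$ we keep only the term belonging to $F$ and
the pair $(1,j)$. Bernoulli's inequality and \eqref{eq:near} give
\begin{equation*}
 W_k\geq\frac{1}{q_F}\Bigl(1+\frac{1}{2m\,q_F}\Bigr)^{N}
 >\frac{N}{2m\,q_F^2}\geq\frac{K^4}{2m^3}\geq K^2\geq m^2U_kU_{k+1}.
\end{equation*}
Thus $\pp_{k+1}(x)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytopes}]
Write $P=\{x\in\R^n : a_i\cdot x\leq b_i \text{ for all } i\}$ with
$a_i\neq 0$. Since $P$ is $n$-dimensional and contains no line,
\begin{equation*}
 C=\{(x,t)\in\R^{n+1} : t\geq 0,\ b_it-a_i\cdot x\geq 0\text{ for all } i\}
\end{equation*}
is an $(n+1)$-dimensional pointed cone, and $x\in P$ if and only if
$(x,1)\in C$. Let $\pp_0,\dots,\pp_n$ be the polynomials of Definition
\ref{def:polynomials} for $C$. We claim that
\begin{equation*}
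 P=\{x\in\R^n : \pp_1(x,1)\geq 0,\dots,\pp_n(x,1)\geq 0\}.
\end{equation*}
The points of $P$ satisfy these inequalities by Theorem \ref{thm:cones}.
Conversely, let the even polynomials $\pp_1,\dots,\pp_n$ be non-negative at
$z=(x,1)$, and hence at $-z$. The linear form $\pp_0$ is non-negative at one
of these two points, which then lies in $C$ by Theorem \ref{thm:cones}. The
last coordinate of $-z$ is negative, so $z\in C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polyhedra}]
Let $L$ be the span of the normal vectors $a_i$, let $r=\dim L$, and let
$\pi$ be the orthogonal projection onto $L$. If $r=0$, no inequality is
needed. Otherwise $P\cap L$ is an $r$-dimensional polyhedron containing no
line, and $P=\pi^{-1}(P\cap L)$. Compose $\pi$ with the $r$ polynomials that
Theorem \ref{thm:polytopes} provides for $P\cap L$.
\end{proof}

\begin{remark}\label{rem:degrees}
The polynomials of Definition \ref{def:polynomials} have degree at most
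$2f(N+1)$. Suppose that the $\ell_i$ have integer coefficients, and let
$\Delta$ be the largest absolute value of an $n\times n$ minor of their
coefficient matrix. Then $\kappa\leq n\Delta$ by Cramer's rule, and
$f\leq 2^m$. So we may take
\begin{equation*}
 N=\bigl(2^{m+1}m^3n\Delta\bigr)^{4m},
\end{equation*}
and the $\pp_k$ have integer coefficients. For Theorem \ref{thm:polytopes}
the same applies to the cone used in its proof.
\end{remark}

\section{Outlook}

The interest of \cite{GH,BGH} in polynomial representations comes from
combinatorial optimisation, where the size of the polynomials matters as
much as their number. For polytopes the number $n$ cannot be lowered
\cite[Corollary 2.2]{GH}, but our polynomials are large for two reasons.
The sums run over all faces, and the exponent $N$, which we have chosen to
keep the estimates short, is exponential in the input size. The first
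point suggests looking for substitutes for $U_k$ and $W_k$ that can be
evaluated without listing the faces. Regarding the second, the metric data
affect the degrees only through $\kappa$. We do not know whether every
$n$-polytope with $m$ facets can be represented by $n$ polynomials whose
degrees are bounded in terms of $m$ and $n$ alone.

\begin{thebibliography}{BGH05}

\bibitem[AB12]{AB}
G.~Averkov and L.~Br\"ocker, \emph{Minimal polynomial descriptions of
polyhedra and special semialgebraic sets}, Adv. Geom. \textbf{12} (2012),
447--459; arXiv:1002.0921.

\bibitem[AH09]{AHthree}
G.~Averkov and M.~Henk, \emph{Three-dimensional polyhedra can be described
by three polynomial inequalities}, Discrete Comput. Geom. \textbf{42}
(2009), 166--186; arXiv:0807.2137.

\bibitem[AH11]{AHsimple}
G.~Averkov and M.~Henk, \emph{Representing simple $d$-dimensional polytopes
by $d$ polynomials}, Math. Program. \textbf{126} (2011), 203--230;
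arXiv:0709.2099.

\bibitem[Ber98]{Bernig}
A.~Bernig, \emph{Constructions for the theorem of Br\"ocker and Scheiderer},
Master's thesis, Universit\"at Dortmund, 1998.

\bibitem[BGH05]{BGH}
H.~Bosse, M.~Gr\"otschel and M.~Henk, \emph{Polynomial inequalities
representing polyhedra}, Math. Program. \textbf{103} (2005), 35--44;
arXiv:math/0307190.

\bibitem[Br\"o91]{Broecker}
L.~Br\"ocker, \emph{On basic semialgebraic sets}, Exposition. Math.
\textbf{9} (1991), 289--334.

\bibitem[GH03]{GH}
M.~Gr\"otschel and M.~Henk, \emph{The representation of polyhedra by
polynomial inequalities}, Discrete Comput. Geom. \textbf{29} (2003),
485--504; arXiv:math/0203268.

\bibitem[Hof52]{Hoffman}
A.~J. Hoffman, \emph{On approximate solutions of systems of linear
inequalities}, J. Research Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem[Sch89]{Scheiderer}
C.~Scheiderer, \emph{Stability index of real varieties}, Invent. Math.
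\textbf{97} (1989), 467--483.

\bibitem[Zie95]{Ziegler}
G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics,
vol.~152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
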